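\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[Binomial and Raney moment sequences]{An elementary characterization of binomial and Raney moment sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of M{\l}otkowski and Penson which determines all real
$p,r$ such that the binomial sequence $\binom{np+r}{n}$, or the Raney sequence
$\binom{np+r}{n}\frac{r}{np+r}$, is positive definite. For sufficiency we merge two arithmetic
progressions, and obtain the measure as the law of a product of elementary independent random
variables. For necessity we multiply the sequence by a beta integral, which turns it into a
rational function of $n$, and check the sign of one partial fraction.
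Only real variables are used.
\end{abstract}

\maketitle

\section{Introduction}

For real numbers $p$ and $r$ consider the \textit{binomial sequence} and the \textit{Raney sequence}
\[
\left\{\binom{np+r}{n}\right\}_{n=0}^{\infty},\qquad
\left\{\binom{np+r}{n}\frac{r}{np+r}\right\}_{n=0}^{\infty}.
\]
Familiar instances are $\binom{2n}{n}$ and the Catalan numbers, the moments of the arcsine and of
the Marchenko--Pastur law. A real sequence $\{s_n\}$ with $s_0=1$ is called \textit{positive definite} if
$\sum_{i,j}s_{i+j}x_ix_j\ge0$ for every finite real sequence $\{x_i\}$. By Hamburger's theorem
\cite{akhiezer} this holds if and only if there is a real random variable $X$ with
$s_n=\mathbb{E}X^n$ for all $n$.

M{\l}otkowski and Penson \cite{mp} found all the positive definite members of both families.
For the binomial sequence the parameters fill the two regions $p\ge1$, $-1\le r\le p-1$ and
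$p\le0$, $p-1\le r\le0$. For the Raney sequence they fill the regions $p\ge1$, $0\le r\le p$ and
$p\le0$, $p-1\le r\le0$, together with the line $r=0$. When $p\ge1$ the respective measures,
$\nu(p,r)$ and $\mu(p,r)$, are carried by $[0,c(p)]$, where
\[
c(p):=p^p(p-1)^{1-p},\qquad c(1):=1.
\]
Our purpose is to prove all of this by elementary means.

Sufficiency for the Raney sequence, and for the binomial sequence with $0\le r\le p-1$, was first
obtained by M{\l}otkowski \cite{mlotkowski} from free probability. The proof in \cite{mp}, which builds on
\cite{mpz}, starts from rational $p$. There sufficiency comes from Gauss's multiplication formula,
and necessity from the hypergeometric expansion of a Meijer $G$-function. Irrational $p$ are then
reached by approximation and by monotonic convolution, respectively. Liu and Pego \cite{liupego} gave a
shorter proof, for $p>0$ and compactly supported measures on $[0,\infty)$. It uses the representation
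theory of Pick functions and the analytic continuation of the solution of $B=1+zB^p$ to a slit plane.
Forrester and Liu \cite{forresterliu} applied Stieltjes inversion to the same function and found a
trigonometric parametrization of the Raney densities, in which the bound $r\le p$ can be seen.

The proof below needs no generating function, no complex analysis and no knowledge of the density, and
it treats rational and irrational $p$ alike. Besides basic measure theory it uses the relation
$\Gamma(x+\sigma)/\Gamma(x)\sim x^{\sigma}$, Euler's beta integral and the Weierstrass approximation theorem.

Several ingredients are borrowed, although all of them are proved here. Lemma~\ref{lemmerge} is an infinite
version of the rearrangement of gamma parameters made for rational $p$ in \cite{mpz,mp}.
Products of the shape (\ref{product}) are well known in the Wiener--Hopf theory of L\'evy processes
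\cite{kkp}, and writing reciprocals of binomial coefficients as beta integrals is a classical device
\cite{sury}. From \cite{mp} we keep the reflection, the passage from binomial to Raney moments, the formula
for $\nu(p,-1)$, the use of the Weierstrass theorem to detect a negative density, the variance test for $p=1$,
and the idea of examining the signs of even moments for $p<1$. What we have not seen elsewhere is the direct
factorization for real $p$ and, above all, the reduction of necessity to a rational function
(Lemma~\ref{lembeta}).

Section~2 fixes the notation. The measures are constructed in Section~3, and in Section~4 we exclude
the remaining parameters and arrive at the full characterization, Theorem~\ref{thmain}.

\section{Product formulas and reflection}

To handle both families at once we put $q:=p-1$ and
\[
a:=r+1\ \text{ in the binomial case},\qquad a:=r\ \text{ in the Raney case}.
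\]
Denote the two sequences by $b_n=b_n(p,a)$ and $R_n=R_n(p,a)$. Then $b_0=R_0=1$, and for $n\ge1$
\begin{equation}\label{terms}
b_n=(nq+a)P_n,\qquad R_n=aP_n,\qquad\text{where}\quad P_n:=\frac{1}{n!}\prod_{i=1}^{n-1}(nq+a+i).
\end{equation}
As usual, this also serves as the definition of $R_n$ when $np+r=0$.
Changing the sign of every factor and reversing the order of the product gives
\begin{equation}\label{reflection}
(-1)^nb_n(p,a)=b_n(1-p,1-a),\qquad(-1)^nR_n(p,a)=R_n(1-p,-a).
\end{equation}
Multiplication by $(-1)^n$ only replaces $X$ by $-X$, so it will be enough to study $p\ge1/2$.

\section{An infinite Mellin convolution}

In the next two lemmas $p>1$ and $0<a\le p$. Merge the arithmetic progressions
\[
1,\ 2,\ 3,\ \ldots\qquad\text{and}\qquad\frac{a}{q},\ \frac{a+1}{q},\ \frac{a+2}{q},\ \ldots
\]
into one list $\alpha_1\le\alpha_2\le\ldots$, keeping repetitions, and put $\beta_k:=(a+k-1)/p$.
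Let $i=i(k)$ and $j=j(k)$ count those of $\alpha_1,\ldots,\alpha_k$ which come from the first and from
the second progression, so that $i+j=k$.

\begin{lemma}\label{lemmerge}
For every $k\ge1$ we have $0<\beta_k\le\alpha_k$ and
\begin{equation}\label{count}
i\le\alpha_k\le i+1,\qquad a+j-1\le q\alpha_k\le a+j.
\end{equation}
\end{lemma}

\begin{proof}
The inequalities (\ref{count}) say that $\alpha_k$ lies between the last used and the first unused term of
each progression. The lower bounds remain true when a progression has not been used yet: this is clear for
$i=0$, and if $j=0$ then $q\alpha_k\ge q\ge a-1$. Adding the two lower bounds we get $a+k-1\le p\alpha_k$.
\end{proof}

For $x>0$ and $\sigma\ge0$ write $(x)_\sigma:=\Gamma(x+\sigma)/\Gamma(x)$. Then
\begin{equation}\label{gamma}
(x+1)_\sigma=(1+\sigma/x)\,(x)_\sigma,\qquad(x)_\sigma\sim x^\sigma\quad\text{as }x\to\infty
\end{equation}
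(5.5.1 and 5.11.12 in \cite{olver}). The function
\[
b(\sigma):=\frac{(a)_{p\sigma}}{(1)_\sigma\,(a)_{q\sigma}}
=\frac{\Gamma(p\sigma+a)}{\Gamma(\sigma+1)\Gamma(q\sigma+a)}
\]
satisfies $b(n)=b_n$ for $n=0,1,2,\ldots$.

\begin{lemma}\label{lemproduct}
For every $\sigma\ge0$
\begin{equation}\label{product}
b(\sigma)=c(p)^\sigma\prod_{k=1}^{\infty}\frac{1+\sigma/\alpha_k}{1+\sigma/\beta_k}.
\end{equation}
\end{lemma}

\begin{proof}
Apply the recurrence in (\ref{gamma}) $k$ times to $(a)_{p\sigma}$, $i$ times to $(1)_\sigma$ and
$j$ times to $(a)_{q\sigma}$. This gives
\[
b(\sigma)=\frac{(a+k)_{p\sigma}}{(1+i)_\sigma\,(a+j)_{q\sigma}}
\prod_{h=1}^{k}\frac{1+\sigma/\alpha_h}{1+\sigma/\beta_h}.
\]
As $k\to\infty$ we have $\alpha_k\to\infty$, so $i\sim\alpha_k$, $j\sim q\alpha_k$ and $k\sim p\alpha_k$
by (\ref{count}). Since $p=1+q$, the second part of (\ref{gamma}) shows that the fraction in front of the
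product tends to $p^{p\sigma}/q^{q\sigma}=c(p)^\sigma$.
\end{proof}

Each factor in (\ref{product}) is the moment function of a probability measure on $[0,1]$, and the measure
we want is a dilation of their Mellin convolution.

\begin{theorem}\label{thsufficient}
Let $p\ge1$ and $0\le a\le p$. Then $\{b_n\}$ and $\{R_n\}$ are the moment sequences of unique probability
measures $\nu(p,a-1)$ and $\mu(p,a)$, both carried by $[0,c(p)]$.
\end{theorem}

\begin{proof}
First let $p>1$ and $a>0$. By Lemma~\ref{lemmerge},
\[
\frac{\beta_k}{\alpha_k}\,\delta_1+\left(1-\frac{\beta_k}{\alpha_k}\right)\beta_kx^{\beta_k-1}\,dx,
\qquad x\in[0,1],
\]
is a probability measure. Take independent random variables $X_k$ with these laws. Then
\[
\mathbb{E}X_k^\sigma=\frac{\beta_k}{\alpha_k}+\left(1-\frac{\beta_k}{\alpha_k}\right)\frac{\beta_k}{\beta_k+\sigma}
=\frac{1+\sigma/\alpha_k}{1+\sigma/\beta_k}.
\]
The partial products of
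\begin{equation}\label{variable}
X:=c(p)X_1X_2X_3\cdots
\end{equation}
decrease to a limit in $[0,c(p)]$. By dominated convergence and Lemma~\ref{lemproduct},
$\mathbb{E}X^\sigma=b(\sigma)$ for all $\sigma>0$, so $X$ has the moments $b_n$.

The boundary cases are explicit. If $p=1$ and $a>0$ then $b_n=(a)_n/n!$ are the moments of the beta law
with parameters $a,1-a$ (of $\delta_1$ if $a=1$). If $a=0$ then $b_n=\frac{q}{p}b_n(p,1)$ for $n\ge1$,
so the measure is $\frac1p\delta_0+\frac{q}{p}\nu(p,0)$.

For the Raney sequence, $a=0$ gives $\delta_0$. If $a>0$ then $R_n=b_n\cdot a/(nq+a)$ is the $n$th moment
of $XU^{q/a}$, where $X$ has the law $\nu(p,a-1)$ and $U$ is independent of $X$ and uniform on $[0,1]$.
Uniqueness holds because a compactly supported measure is determined by its moments.
\end{proof}

\textbf{Example.} For $p=2$, $a=1$ the $\alpha$'s are $1,1,2,2,\ldots$ and the $\beta$'s are
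$\frac12,1,\frac32,2,\ldots$, so (\ref{product}) reads
\[
\binom{2n}{n}=4^n\prod_{m=1}^{\infty}\frac{1+n/m}{1+n/(m-1/2)}.
\]

The construction also gives the regularity of $\nu(p,r)$, which is proved in \cite{mp} for rational $p$.
This will not be needed in Section~4.

\begin{corollary}
For real $p>1$ and $-1<r\le p-1$ the measure $\nu(p,r)$ has a density, and its support is the whole of $[0,c(p)]$.
\end{corollary}

\begin{proof}
Let $X$ be as in (\ref{variable}) and write $X=X_kY_k$, where $Y_k$ is the product of the other factors.
Letting $\sigma\downarrow0$ in $\mathbb{E}X^\sigma=b(\sigma)$ we see that $X>0$ almost surely, hence also $Y_k>0$.
Conditioning on $Y_k$ then gives $\mathbb{P}(X\in Z,\ X_k<1)=0$ for every Borel set $Z$ of Lebesgue measure zero.
By Stirling's formula $b_n\sim Cn^{-1/2}c(p)^n$ with $C>0$. Therefore $X$ has no atom at $c(p)$, that is,
almost surely some $X_k<1$, and so $\mathbb{P}(X\in Z)=0$. The same asymptotics shows that $c(p)$ is in
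the support of $X$, and thus of each $Y_k$. Finally, $\beta_k<\alpha_k$ for some $k$, and the support of
this $X_k$ is $[0,1]$.
\end{proof}

\section{Necessity of the conditions}

Throughout this section $\{s_n\}$ stands for either $\{b_n\}$ or $\{R_n\}$, and $a$ is any real number.
For $p>1$ a single computation gives both bounds on $a$ for both sequences.

\begin{lemma}\label{lembeta}
If $p>1$ and $\{s_n\}$ is positive definite, then $0\le a\le p$.
\end{lemma}

\begin{proof}
Let $s_n=\mathbb{E}X^n$, and fix an even $N\ge2$ with $Nq+a>0$. For $n\ge N$ Euler's beta integral gives
\[
\int_0^1t^{n+1}(1-t)^{nq+a}\,dt=\frac{(n+1)!}{\prod_{i=1}^{n+2}(nq+a+i)}.
\]
When we multiply this by (\ref{terms}), only the factors with $i=n,n+1,n+2$ survive in the denominator:
\begin{equation}\label{rational}
s_n\int_0^1t^{n+1}(1-t)^{nq+a}\,dt=\frac{Q(n)}{(np+a)(np+a+1)(np+a+2)},
\end{equation}
where $Q(n)=(n+1)(nq+a)$ in the binomial case and $Q(n)=(n+1)a$ in the Raney case.
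Expand the right hand side into partial fractions $\sum_{i=0}^{2}A_i/(np+a+i)$.
The first coefficient is $A_0=Q(-a/p)/2$, that is,
\[
A_0=\frac{a(p-a)}{2p^2}\qquad\text{or}\qquad A_0=\frac{a(p-a)}{2p},
\]
respectively. So we have to show that $A_0\ge0$.

With $w(t):=A_0+A_1t+A_2t^2$, formula (\ref{rational}) says that
\[
\int_0^1\mathbb{E}f\big(t(1-t)^qX\big)\,t(1-t)^a\,dt=\int_0^1f(t^p)\,t^{a-1}w(t)\,dt
\]
for $f(x)=x^n$, $n\ge N$. By linearity we may take $f(x)=x^Ng(x)^2$ with any real polynomial $g$.
This $f$ is nonnegative on $\mathbb{R}$, hence
\[
\int_0^1g(t^p)^2\,t^{Np+a-1}w(t)\,dt\ge0.
\]
Since $Np+a>0$, the Weierstrass theorem extends the inequality to all continuous $g:[0,1]\to\mathbb{R}$.
If $w(0)=A_0$ were negative, a nonzero $g$ supported close enough to $0$ would violate it.
\end{proof}

For $p<1$ it suffices to count signs.

\begin{lemma}\label{lemsign}
Let $1/2\le p<1$. Then $\{b_n\}$ is not positive definite, and $\{R_n\}$ is positive definite only for $a=0$.
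\end{lemma}

\begin{proof}
For large $n$ we have $0<-nq-a<n$, so exactly $m_n:=\lfloor-nq-a\rfloor$ factors of $P_n$ are nonpositive,
and $(-1)^{m_n}P_n\ge0$. As $0<-2q\le1$, we have $m_{n+2}-m_n\in\{0,1\}$ and $m_n\to\infty$. Thus $m_n$ takes
both parities at arbitrarily large even $n$. The other factor in (\ref{terms}), $nq+a$ or $a$, is eventually
of constant sign, so $s_n\le0$ for some even $n\ge2$.

If $\{s_n\}$ is the moment sequence of $X$, this forces $X=0$ almost surely, and so $s_1=s_2=0$.
In the Raney case we get $a=R_1=0$. In the binomial case $b_1=q+a=0$ gives $b_2=pq/2\ne0$, a contradiction.
\end{proof}

It remains to put the pieces together.

\begin{theorem}[M{\l}otkowski and Penson \cite{mp}]\label{thmain}
Let $p,r\in\mathbb{R}$.
\begin{enumerate}
\item Positive definiteness of $\left\{\binom{np+r}{n}\right\}_{n=0}^{\infty}$ is equivalent to
\[
(p\ge1,\ -1\le r\le p-1)\quad\text{or}\quad(p\le0,\ p-1\le r\le0).
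\]
\item Positive definiteness of $\left\{\binom{np+r}{n}\frac{r}{np+r}\right\}_{n=0}^{\infty}$ is equivalent to
\[
(p\ge1,\ 0\le r\le p)\quad\text{or}\quad(p\le0,\ p-1\le r\le0)\quad\text{or}\quad r=0.
\]
\end{enumerate}
In these cases the representing measure is unique. It is carried by $[0,c(p)]$ if $p\ge1$, and by
$[-c(1-p),0]$ if $p\le0$.
\end{theorem}

\begin{proof}
The Raney sequence with $r=0$ is the moment sequence of $\delta_0$ for every $p$, and we set it aside.
For $p\ge1/2$ both assertions then say that $\{s_n\}$ is positive definite exactly when $p\ge1$ and
$0\le a\le p$. Sufficiency, uniqueness and the bound on the support are Theorem~\ref{thsufficient}.
Necessity is Lemma~\ref{lembeta} for $p>1$ and Lemma~\ref{lemsign} for $p<1$. For $p=1$ it follows from
$0\le s_2-s_1^2=a(1-a)/2$.

For $p<1/2$ we use (\ref{reflection}). It reflects the measure and replaces $(p,r)$ by $(1-p,-1-r)$ in
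the binomial case and by $(1-p,-r)$ in the Raney case. Each of these maps sends the corresponding region
with $p\ge1$ onto the region $p\le0$, $p-1\le r\le0$.
\end{proof}

\textbf{Remark.} Karp and Prilepkina \cite{karp} gave a criterion for logarithmic complete monotonicity of
ratios of gamma functions. For $b(\sigma)/c(p)^\sigma$, with $p>1$ and $0<a\le p$, it requires
$\sum_k(e^{-\beta_ku}-e^{-\alpha_ku})\ge0$ for all $u>0$. Simon \cite{simon} observed that the criterion
is hard to verify directly for binomial sequences, and relied instead on the rational case of \cite{mp}.
Lemma~\ref{lemmerge} verifies it term by term.

\begin{thebibliography}{99}

\bibitem{akhiezer}
N.~I.~Akhiezer,
\textit{The Classical Moment Problem and Some Related Questions in Analysis,}
Oliver and Boyd, Edinburgh 1965.

\bibitem{forresterliu}
P.~J.~Forrester, D.-Z.~Liu,
\textit{Raney distributions and random matrix theory,}
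J.~Stat. Phys. \textbf{158} (2015) 1051--1082.

\bibitem{karp}
D.~Karp, E.~Prilepkina,
\textit{Completely monotonic gamma ratio and infinitely divisible H-function of Fox,}
Comput. Methods Funct. Theory \textbf{16} (2016) 135--153.

\bibitem{kkp}
A.~Kuznetsov, A.~E.~Kyprianou, J.~C.~Pardo,
\textit{Meromorphic L\'evy processes and their fluctuation identities,}
Ann. Appl. Probab. \textbf{22} (2012) 1101--1135.

\bibitem{liupego}
J.-G.~Liu, R.~L.~Pego,
\textit{On generating functions of Hausdorff moment sequences,}
Trans. Amer. Math. Soc. \textbf{368} (2016) 8499--8518;
with a corrigendum (2025) in arXiv:1401.8052.

\bibitem{mlotkowski}
W.~M{\l}otkowski,
\textit{Fuss-Catalan numbers in noncommutative probability,}
Documenta Math. \textbf{15} (2010) 939--955.

\bibitem{mp}
W.~M{\l}otkowski, K.~A.~Penson,
\textit{Probability distributions with binomial moments,}
Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{17} (2014), no.~2; arXiv:1309.0595.

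\bibitem{mpz}
W.~M{\l}otkowski, K.~A.~Penson, K.~\.{Z}yczkowski,
\textit{Densities of the Raney distributions,}
Documenta Math. \textbf{18} (2013) 1573--1596.

\bibitem{olver}
F.~W.~J.~Olver, D.~W.~Lozier, R.~F.~Boisvert, C.~W.~Clark,
\textit{NIST Handbook of Mathematical Functions,}
Cambridge University Press, Cambridge 2010.

\bibitem{simon}
T.~Simon,
\textit{On a moment problem related to Bernstein functions,}
arXiv:1807.03115.

\bibitem{sury}
B.~Sury,
\textit{Sum of the reciprocals of the binomial coefficients,}
European J. Combin. \textbf{14} (1993) 351--353.

\end{thebibliography}
\end{document}
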